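\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Lr}{\widehat{L^r}}
\newcommand{\K}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}
\newtheorem{kor}{Corollary}
\newtheorem{satz}{Theorem}

\begin{document}

\title[A sharp critical wellposedness result]{A sharp critical wellposedness result for the generalized KdV- and the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cauchy problems for the equations
\[u_t+u_{xxx}=\pm(|u|^{\alpha}u)_x \qquad\text{and}\qquad iu_t=u_{xx}\pm|u|^{\alpha}u,\qquad 2<\alpha<4,\]
on the line are studied in the scale invariant space $\Lr$ with norm
\[\|u_0\|_{\Lr}=\|\widehat{u_0}\|_{L^{r'}},\qquad r=\tfrac{\alpha}{2}.\]
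We prove that they are well posed if and only if $\alpha>\frac{1+\sqrt{17}}{2}$. Above this exponent small data scatter. At and below it there is norm inflation. Wellposedness was known for $\alpha>\frac{16}{5}$ and $\alpha>\frac83$, respectively. The positive part combines the Fefferman-Stein estimate with a bilinear estimate on a tree of frequency intervals. The negative part rests on an exact resonance of five dispersing waves.
\end{abstract}

\maketitle

\section{Introduction}

The Cauchy problems for the real valued generalized KdV-equation
\begin{equation}\label{kdv}
u_t+u_{xxx}=F(u)_x,\qquad u(0)=u_0,
\end{equation}
and for the nonlinear Schr\"odinger equation on the line
\begin{equation}\label{nls}
iu_t=u_{xx}+F(u),\qquad u(0)=u_0,
\end{equation}
where $F(u)=\pm|u|^{\alpha}u$, share the scaling $u_0\mapsto\lambda^{2/\alpha}u_0(\lambda\,\cdot)$. For $\alpha\ge4$ they can be solved in the Sobolev space left invariant by this scaling, see \cite{KPV93} for (\ref{kdv}). We are concerned with the powers $2<\alpha<4$, which are of short range and mass-subcritical. Here the invariant Sobolev space has negative order. A substitute, which is also invariant under translations, modulations and the free flow, is given by
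\[\|u_0\|_{\Lr}:=\|\widehat{u_0}\|_{L^{r'}},\qquad r:=\frac{\alpha}{2},\qquad\frac1r+\frac1{r'}=1.\]
This value of $r$ and the abbreviation $p:=\alpha+1$ are kept throughout.

Data of this kind were used for (\ref{nls}) by Cazenave, Vega and Vilela \cite{CVV01}. Gr\"unrock \cite{G04} adapted Bourgain's method \cite{B93} to them and applied it to the modified KdV-equation. His proof supplements an Airy version of the Fefferman-Stein estimate \cite{F70} by a bilinear estimate, and this idea is our starting point. For the cubic equations it has led to almost critical results \cite{G05,GV09}.

In the critical space $\Lr$ the following is known. For (\ref{nls}), local wellposedness and small data scattering hold if $\alpha>\frac83$, see \cite{CVV01,HT12,M16}. This is the condition $r>\frac43$, without which the Fefferman-Stein estimate is false. For (\ref{kdv}) the same statements were proved by Masaki and Segata if $\alpha>\frac{16}5$, see \cite{MS16,MS24}. (For the polynomial nonlinearity $(u^4)_x$ there is a critical Sobolev theory due to Tao \cite{T07}.) On the other hand, small data in \emph{weighted} spaces scatter for all $\alpha>2$, see \cite{CW92,HN98}, and also the recent note \cite{Se26} on the scattering problem for (\ref{kdv}). So one might expect the theory in $\Lr$ to extend to all $\alpha>2$. As far as I know, neither a positive nor a negative answer was available for any power below the two bounds above.

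In this paper the question is settled for both equations and both signs. The threshold is
\[\alpha_*:=\frac{1+\sqrt{17}}{2}=2.56\ldots,\]
the Strauss exponent \cite{S81} of the one-dimensional Schr\"odinger equation.
\begin{itemize}
\item For $\alpha_*<\alpha<4$ the problems (\ref{kdv}) and (\ref{nls}) are locally well posed in $\Lr$, and small data lead to global solutions which scatter in $\Lr$ (Theorem \ref{t3}).
\item For $2<\alpha\le\alpha_*$ there are Schwartz data, arbitrarily small in $\Lr$, whose solutions become arbitrarily large in $\Lr$ in arbitrarily short time (Theorem \ref{t4}).
\end{itemize}
The first statement covers all small data in $L^r$, in particular those in $L^1\cap L^2$. For comparison, the unweighted small data theory of Christ and Weinstein \cite{ChW91} for (\ref{kdv}), which works with other norms, needs $\alpha>\frac{19-\sqrt{57}}{4}=2.86\ldots$

A heuristic computation shows where $\alpha_*$ comes from. A free wave with $|\widehat{u_0}|\sim1$ on a unit interval can have amplitude $R^{-1/2}$ on a space-time square of side $R\gg1$. Suppose that on this square a fixed portion of $F(u)$ is a plane wave solving the linear equation. Then the Fourier transform of the Duhamel term has a peak of height $R^{2-p/2}$ and width $R^{-1}$. Its $L^{r'}$-norm is $R^{\gamma}$, where
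\begin{equation}\label{gamma}
\gamma:=2-\frac p2-\frac1{r'}=\frac{4+\alpha-\alpha^2}{2\alpha}
\end{equation}
changes its sign at $\alpha_*$. A single dispersing wave does not produce such a plane wave. But $F$ is not a polynomial and contains interactions of order five, and we shall find five dispersing waves whose phases add up exactly to that of a plane wave. The construction uses the constancy of power sums of roots, as in Abel's theorem and the abelian relations of web geometry.

In the positive direction, the absence of a polynomial structure is the main obstacle to the use of bilinear estimates. We write $F(u)$ as a telescopic sum, as in Meyer's paralinearization \cite{Me81}, but along the dyadic intervals which contain the \emph{output} frequency. Each term then has a factor which moves transversally to the output. A fractional power of this factor is treated by the bilinear estimate, and the remaining factors fall into the range of the Fefferman-Stein estimate precisely if $\alpha>\alpha_*$.

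Section 2 introduces the solution space and reduces wellposedness to a nonlinear estimate. Section 3 contains the bilinear and linear estimates, and in section 4 the nonlinear estimate is proved. The counterexample is constructed in section 5.

\section{A critical variant of the restriction norm method}

We write both equations as $u_t-i\omega(D)u=\Lambda F(u)$, where
\[(\omega(\xi),\Lambda)=(\xi^3,\partial_x)\quad\text{(KdV case)},\qquad(\omega(\xi),\Lambda)=(\xi^2,-i)\quad\text{(NLS case)}.\]
The hat denotes the unitary Fourier transform in $x$, and $P_E$ is the Fourier multiplier with symbol $\one_E$. We put $U(t)=e^{it\omega(D)}$ and $\K G(t)=\int_0^tU(t-t')G(t')\,dt'$.

For a continuous function $g$ on $\R$ let
\[\|g\|_{V^2}:=\sup_t|g(t)|+\sup_{t_0<\dots<t_n}\Big(\sum_k|g(t_{k+1})-g(t_k)|^2\Big)^{\frac12}.\]
The space $X$ consists of all $u$ whose profile $\phi(t,\xi)=e^{-it\omega(\xi)}\widehat u(t,\xi)$ is measurable, continuous in $t$, and satisfies
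\[\|u\|_X:=\|h_u\|_{L^{r'}}<\infty,\qquad\text{where}\quad h_u(\xi):=\|\phi(\cdot,\xi)\|_{V^2}.\]
This is a scale invariant replacement for the space $X^r_{0,b}$ of \cite{G04}. In the KdV case data and solutions are understood to be real valued.

\subsection{Basic properties}

$X$ is a Banach space, and $\|Uu_0\|_X=\|u_0\|_{\Lr}$. By dominated convergence, every $u\in X$ belongs to $C(\R,\Lr)$, and $U(-t)u(t)$ has limits in $\Lr$ as $t\to\pm\infty$. Estimates for free waves carry over to $X$ by the stopping time argument of Koch and Tataru, see \cite{KT05,HHK09}.

\begin{lemma}\label{l1}
Let $E\subset\R$ be bounded, $2\le a\le r'$, $a<b<\infty$, and let $\rho\ge0$ be a weight on $\R^2$. Assume that $\|Uf\|_{L^b(\rho\,dxdt)}\le A\|\widehat f\|_{L^a}$ whenever $\widehat f$ is supported in $E$. Then
\[\|P_Eu\|_{L^b(\rho\,dxdt)}\le cA\|h_u\|_{L^a(E)}\qquad(u\in X),\]
where $c$ depends only on $a$ and $b$.
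\end{lemma}

Proof: Let $\|h_u\|_{L^a(E)}=1$. The profile is a continuous curve $\phi:[-\infty,\infty]\to L^a(E)$, bounded by $1$. Since $a\ge2$, we have $\sum_k\|\phi(t_{k+1})-\phi(t_k)\|^a\le1$ for every increasing sequence of times. Starting at $-\infty$, we stop whenever $\phi$ has reached the distance $2^{-n}$ from its value at the previous stop. This gives a step function $\phi_n$ with at most $1+2^{na}$ steps and $\sup_t\|\phi-\phi_n\|\le2^{-n}$.

Put $\phi_{-1}=0$. Then $\phi_n-\phi_{n-1}$ has at most $c2^{na}$ steps, each of norm at most $c2^{-n}$. We apply the hypothesis on each step and add the $b$-th powers. So the function with profile $\phi_n-\phi_{n-1}$ has norm at most $cA2^{-n(1-a/b)}$ in $L^b(\rho\,dxdt)$. The sum of these functions converges uniformly to $P_Eu$, because $E$ is bounded. $\hfill\Box$

\subsection{The inhomogeneous equation}

We fix a finite exponent $s>r'$, to be specified in section 3. Note that $s>2$. A \emph{test wave} on a bounded interval $E$ is a function $v=Uv_0$, where $\widehat{v_0}$ is bounded, is supported in $E$, and satisfies $\|\widehat{v_0}\|_{L^{s'}}\le1$. We define
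\[\|G\|_{Z_E}:=\sup\Big(\sum_k\Big(\int_{t_k}^{t_{k+1}}\!\!\int|Gv_k|\,dxdt\Big)^{s'}\Big)^{\frac1{s'}},\]
where the supremum is taken over all $t_0<\dots<t_n$ and all test waves $v_k$ on $E$. This quantity is monotone in $|G|$ and countably subadditive. H\"older's inequality gives
\begin{equation}\label{Z}
\|G_1G_2\|_{Z_E}\le\sup_v\|G_1v\|_{L^s_{xt}}\,\|G_2\|_{L^{s'}_{xt}},
\end{equation}
where $v$ runs through the test waves on $E$.

The next lemma is a variational form of the Christ-Kiselev argument, cf.\ \cite{CK01,OSTTW}.

\begin{lemma}\label{l2}
For $G\in L^1_{loc}(\R,L^1_x+L^2_x)$ we have $\|h_{\K G}\|_{L^s(E)}\le c\|G\|_{Z_E}$.
\end{lemma}

Proof: Let $\|G\|_{Z_E}=1$. The profile $\phi(t,\xi)=\int_0^te^{-it'\omega(\xi)}\widehat G(t',\xi)\,dt'$ is continuous in $t$ for almost every $\xi$. It vanishes at $t=0$, so only its variation has to be estimated. By duality,
\[\sum_k\|\phi(t_{k+1})-\phi(t_k)\|_{L^s(E)}^{s'}\le1\]
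for every increasing sequence. By monotone convergence it suffices to bound the variation along the subsequences of a fixed finite set $t_0<\dots<t_n$, with a constant independent of this set.

Let $\tau_k\in[0,1]$ be the maximum of the above sums over all subsequences of $t_0,\dots,t_k$. Then $\|\phi(t_k)-\phi(t_j)\|^{s'}\le\tau_k-\tau_j$ for $j<k$. We set $\Phi(\tau_k)=\phi(t_k)$, interpolate linearly, and continue constantly beyond $\tau_n$. The curve $\Phi:[0,1]\to L^s(E)$ satisfies $\|\Phi(\tau)-\Phi(\tau')\|\le3|\tau-\tau'|^{1/s'}$.

Every subinterval of $[0,1]$ splits into dyadic intervals, at most two of each length. Hence the quadratic variation of $\Phi(\cdot,\xi)$ is at most
\[2\sum_{j\ge0}\Big(\sum_{0\le i<2^j}|\Phi((i+1)2^{-j},\xi)-\Phi(i2^{-j},\xi)|^2\Big)^{\frac12}.\]
By Minkowski's inequality the $L^s(E)$-norm of this function is at most $6\sum_j2^{j/2-j/s'}$, which is finite since $s'<2$. $\hfill\Box$

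\subsection{An abstract wellposedness theorem}

For a closed interval $J\ni0$ let $\NN_J(u):=\Lambda\K(\one_JF(u))$. By a solution on $J$ we mean the restriction to $J$ of some $u\in X$ which satisfies $u=Uu_0+\NN_J(u)$ on $J$.

\begin{satz}\label{t1}
Assume that $\NN_J$ maps $X$ into $X$. Assume further that there are $\beta>1$ and seminorms $\|\cdot\|_{S(J)}$ on $X$, depending only on the values on $J\times\R$, such that the following holds with a constant $c\ge1$ independent of $J$.
\begin{itemize}
\item[i)] $\|u\|_{S(J)}\le c\|u\|_X$, and $\|u\|_{S(J)}\to0$ as $|J|\to0$ for each $u\in X$.
\item[ii)] If $0<\sigma\le A$, and if $u,\tilde u$ are bounded by $A$ in $X$ and by $\sigma$ in $S(J)$, then
\begin{align}
\|\NN_J(u)\|_X&\le c\sigma^{\beta}A^{p-\beta},\label{n1}\\
\|\NN_J(u)-\NN_J(\tilde u)\|_X&\le c\sigma^{\beta-1}A^{p-\beta}\|u-\tilde u\|_X.\label{n2}
\end{align}
\end{itemize}
Then for every $u_0\in\Lr$ there is $T>0$ such that all data in a neighbourhood of $u_0$ have a solution on $[-T,T]$, which depends Lipschitz continuously on the data. Solutions are unique. For data in a neighbourhood of $0$ the same holds with $J=\R$, and $U(-t)u(t)$ converges in $\Lr$ as $t\to\pm\infty$.
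\end{satz}

Proof: Let $A=\|u_0\|_{\Lr}+1$. Choose $\sigma\le1$ with $c\sigma^{\beta-1}A^{p-\beta}\le\frac1{4c}$, and then $J=[-T,T]$ with $\|Uu_0\|_{S(J)}\le\frac\sigma2$. If $\|f-u_0\|_{\Lr}\le\frac{\sigma}{4c}$, the map $u\mapsto Uf+\NN_J(u)$ sends the closed ball of radius $\frac{\sigma}{2c}$ around $Uu_0$ in $X$ into itself, with Lipschitz constant at most $\frac14$. This gives existence and Lipschitz dependence. For $u_0=0$ we can take $J=\R$, and the limits exist for every element of $X$.

Now let $u,\tilde u$ be two solutions on $J$ with the same datum, and let $0\in J'\subset J$. We freeze their profiles outside $J'$. This does not increase the norms in $X$, and it produces two fixed points of $Uu_0+\NN_{J'}$. By i) and (\ref{n2}) they coincide if $J'$ is short. By translation in time, the closed set of times at which $u$ and $\tilde u$ agree is also open in $J$. $\hfill\Box$

\section{Bilinear and linear estimates}

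Two sets $E,E'$ are called \emph{$\Delta$-transversal} if $|\omega'(\xi)-\omega'(\eta)|\ge\Delta>0$ for all $\xi\in E$, $\eta\in E'$. We first extend the bilinear $L^2$-estimate, which for the Airy equation is contained in section 3 of \cite{G04}.

\begin{lemma}\label{l3}
Let $E,E'$ be bounded and $\Delta$-transversal, $2<m<\infty$ and $2\le b<\infty$. Let $u,\tilde u\in X$, and let $v=Uv_0$ with $\widehat{v_0}$ supported in $E'$. Then
\begin{align*}
\iint|P_Eu|^m|v|^b\,dxdt&\le c\Delta^{-1}|E|^{\frac m2-1}\|h_u\|_{L^2(E)}^m\|\widehat{v_0}\|_{L^{b'}}^b,\\
\iint|P_Eu|^m|P_{E'}\tilde u|^m\,dxdt&\le c\Delta^{-1}(|E||E'|)^{\frac m2-1}\|h_u\|_{L^2(E)}^m\|h_{\tilde u}\|_{L^2(E')}^m.
\end{align*}
\end{lemma}

Proof: Let $\widehat f$ be supported in $E$. On $E\times E'$ the map $(\xi,\eta)\mapsto(\xi+\eta,\omega(\xi)+\omega(\eta))$ is at most two-to-one, and its Jacobian has modulus at least $\Delta$. So Plancherel's theorem gives
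\[\iint|Uf|^2|v|^2\le c\Delta^{-1}\|f\|_{L^2}^2\|\widehat{v_0}\|_{L^2}^2.\]
We interpolate this with $\|v\|_{L^\infty}\le\|\widehat{v_0}\|_{L^1}$, keeping the measure $|Uf|^2dxdt$ fixed. Using also $|Uf|\le|E|^{1/2}\|f\|_{L^2}$, we obtain
\[\iint|Uf|^m|v|^b\le c\Delta^{-1}|E|^{\frac m2-1}\|f\|_{L^2}^m\|\widehat{v_0}\|_{L^{b'}}^b.\]
Lemma \ref{l1} with $a=2$ and the weight $|v|^b$ gives the first claim. For the second we take $b=m$, estimate $\|\widehat{v_0}\|_{L^{m'}}\le|E'|^{\frac12-\frac1m}\|\widehat{v_0}\|_{L^2}$, and use Lemma \ref{l1} with the weight $|P_Eu|^m$. $\hfill\Box$

\vspace{0.3cm}

The linear estimate we need is that of Fefferman and Stein \cite{F70} and its Airy version \cite[Corollary 3.6]{G04}: for $4<\varrho<\infty$,
\begin{equation}\label{FS}
\|e^{-it\partial^2}f\|_{L^{\varrho}_{xt}}+\big\||D|^{\frac1\varrho}e^{-t\partial^3}f\big\|_{L^{\varrho}_{xt}}\le c\|\widehat f\|_{L^{(\varrho/3)'}}.
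\end{equation}

From here to the end of section 4 we assume $\alpha_*<\alpha<4$, that is, $2r^2-r>2$ and $1<r<2$. Given $m$ and $s$, we define
\[\theta=\frac ms,\qquad\beta=\alpha-1-\theta,\qquad q=(p-\theta)s',\qquad\frac{\beta}{\tilde q}=\frac1{s'}-\frac1m,\]
\[e_1=\frac1r-\frac1s-\frac{4(1-\theta)}q,\quad e_2=\frac{4\alpha}q-2,\quad e_3=\frac1r-\frac3m,\quad e_4=\frac3s+\frac3m-2.\]
We claim that $m>2$ and $s>r'$ can be chosen such that
\begin{gather}
0<\theta<1<\beta,\qquad\max(4,3r)<q<4r,\qquad q<\tilde q<\infty,\label{ex1}\\
0<e_1<\tfrac2s,\qquad0<e_2<1+e_1,\qquad-1<e_3<0<e_4.\label{ex2}
\end{gather}
By continuity it is enough to check this for $(m,s)=(2,r')$. There $\theta=2-\frac2r\in(\frac13,1)$, because $\frac65<r<2$. Moreover $\beta=2r+\frac2r-3>1$ and
\[q=2r^2-r+2.\]
Thus $q>4$ is exactly the assumption $\alpha>\alpha_*$. The rest of (\ref{ex1}) follows from
\[q-3r=2(r-1)^2,\qquad4r-q=(2r-1)(2-r),\qquad\tilde q-q=\frac{r(q-4)}{2-r}.\]
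Next, $e_1=(1-\theta)(1-\frac4q)$ and $4<q<8$, so $0<e_1<\frac{1-\theta}2<\theta=\frac2s$. Finally $e_2=e_1+1-\theta$, $e_3=\frac1r-\frac32$ and $e_4=\frac52-\frac3r$, which gives (\ref{ex2}).

We fix such $m$ and $s$, and put $\kappa=\max(2,(q/3)')$. Then $2\le\kappa<\min(4,r')$.

\vspace{0.3cm}

In the NLS case we write $u_E=P_Eu$ and $N_E=1$. In the KdV case only sets $E\subset(0,\infty)$ are used, and we write $u_E=P_{E\cup(-E)}u$ and $N_E=\inf E$. Here $\omega'$ and $h_u$ are even, so Lemma \ref{l3} applies to $u_E$. For bounded $E$ of positive measure let
\[a_E:=|E|^{\frac1{r'}-\frac1\kappa}\|h_u\|_{L^\kappa(E)}\le\|h_u\|_{L^{r'}(E)}.\]
Such Morrey type quantities are familiar from refined Strichartz estimates, see e.g.\ \cite{M16}. From (\ref{FS}), H\"older's inequality and Lemma \ref{l1} with $a=\kappa$ we get
\begin{equation}\label{lin}
\|u_E\|_{L^\varrho_{xt}}\le cN_E^{-\frac1\varrho}|E|^{\frac1r-\frac3\varrho}a_E,\qquad\varrho\in\{q,\tilde q\}.
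\end{equation}
If $E,E'$ are $\Delta$-transversal and $v$ is a test wave on $E'$, Lemma \ref{l3} gives
\begin{align}
\big\||u_E|^\theta v\big\|_{L^s_{xt}}&\le c\Delta^{-\frac1s}|E|^{\frac\theta r-\frac1s}a_E^\theta,\label{bil1}\\
\big\||u_E||u_{E'}|\big\|_{L^m_{xt}}&\le c\Delta^{-\frac1m}(|E||E'|)^{\frac1r-\frac1m}a_Ea_{E'}.\label{bil2}
\end{align}

Next we describe the frequency intervals. In the NLS case $\mathcal I$ is the family of all dyadic intervals. In the KdV case it consists of the dyadic intervals contained in one of the blocks $B_N=[N,2N)$, $N\in2^{\mathbb Z}$. Let $I^*$ be the interval concentric with $I$ and of twice its length, and let $I^+=(I')^*$, where $I'$ is the dyadic parent of $I$. The only exception is made in the KdV case, where $B_N^+:=[\frac N2,4N)$.

In all cases $I\subset I^*\subset I^+$. The set $I^+\setminus I^*$ has measure comparable to $|I|$, and its distance from $I$ is at least $\frac12|I|$. Hence it is $\Delta$-transversal to $I$ with $\Delta\sim N_I|I|$. With $\mathcal E=\{I,I^*,I^+:I\in\mathcal I\}$ we define
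\[\|u\|_{S(J)}:=\sup_{E\in\mathcal E}\ \max_{\varrho\in\{q,\tilde q\}}N_E^{\frac1\varrho}|E|^{\frac3\varrho-\frac1r}\|u_E\|_{L^\varrho(J\times\R)}.\]

These seminorms satisfy i) of Theorem \ref{t1}. Indeed, by (\ref{lin}) the term belonging to $E$ is at most $ca_E\le c\|u\|_X$, and it tends to zero with $|J|$. Moreover, only finitely many $a_E$ exceed a given positive number. This is clear if $h_u$ is bounded with compact support, since $\kappa<r'$, and it follows in general by approximating $h_u$ in $L^{r'}$.

In the following two corollaries $u\in X$ may be vector valued, $\|u\|_{S(J)}\le\sigma$, and all $Z$-norms are taken after multiplication by $\one_J(t)$.

\begin{kor}\label{k1}
For $I\in\mathcal I$ we have
\[N_I\big\||u_{I^+}-u_{I^*}|\,(|u_{I^+}|+|u_{I^*}|)^\alpha\big\|_{Z_I}\le c|I|^{\frac1s-\frac1{r'}}\sigma^\beta a_{I^+}^{p-\beta}.\]
\end{kor}

Proof: We use (\ref{Z}) with $G_1=|u_{I^+\setminus I^*}|^\theta$, which is estimated by (\ref{bil1}). The remaining factors have total degree $p-\theta=q/s'$ and are placed in $L^q$. For a power $\beta<\alpha$ of the last factor we use the definition of $S(J)$, and for the rest (\ref{lin}). As $a_{I^*}+a_{I^+\setminus I^*}\le ca_{I^+}$, this gives the bound
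\[cN_I(N_I|I|)^{-\frac1s}|I|^{\frac\theta r-\frac1s}\big(N_I^{-\frac1q}|I|^{\frac1r-\frac3q}\big)^{p-\theta}\sigma^\beta a_{I^+}^{p-\beta}.\]
The powers of $N_I$ cancel. The exponent of $|I|$ is $\frac pr-\frac2s-\frac3{s'}=\frac1s-\frac1{r'}$. $\hfill\Box$

\vspace{0.3cm}

In the KdV case we also need interactions between different blocks. We write $u_K$, $a_K$ for $u_{B_K}$, $a_{B_K}$, and put $u_K^\sharp=|u_K|+K^{-1}|\partial_xu_K|$.

\begin{kor}\label{k2}
In the KdV case let $N$, $K=kN$ and $L=lN$ be dyadic numbers. Then
\[N\big\|u_K^\sharp|u_L|^\alpha\big\|_{Z_{B_N}}\le c\,\Gamma(k,l)\,N^{\frac1s-\frac1{r'}}\sigma^\beta a_Ka_L^{\alpha-\beta},\]
where we may take
\begin{itemize}
\item[a)] $\Gamma(k,l)=(1+k)^{-2/s}k^{e_1}l^{-e_2}$, if $k\notin\{\frac12,1,2\}$;
\item[b)] $\Gamma(k,l)=k^{e_3}l^{e_4}$, if $l\le\frac14\min(1,k)$.
\end{itemize}
\end{kor}

Proof: The function $K^{-1}\partial_xu_K$ obeys the same bounds (\ref{lin})--(\ref{bil2}) as $u_K$. In case a) the blocks $B_K$ and $B_N$ are transversal with $\Delta\sim(K+N)^2$. We use (\ref{Z}) with $G_1=(u_K^\sharp)^\theta$ and place the other factors in $L^q$. Apart from the factor $c\sigma^\beta a_Ka_L^{\alpha-\beta}$, the result is
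\[N(K+N)^{-\frac2s}K^{\frac\theta r-\frac1s}K^{(1-\theta)(\frac1r-\frac4q)}L^{\alpha(\frac1r-\frac4q)}=N(K+N)^{-\frac2s}K^{e_1}L^{-e_2}.\]

In case b) the block $B_L$ is transversal to $B_N$ with $\Delta\sim N^2$, and to $B_K$ with $\Delta\sim K^2$. We take $G_1=|u_L|^\theta$ and
\[\|G_2\|_{L^{s'}}\le\big\|u_K^\sharp|u_L|\big\|_{L^m}\|u_L\|_{L^{\tilde q}(J\times\R)}^\beta.\]
Apart from the same factor, (\ref{bil1}) and (\ref{bil2}) give
\[N^{1-\frac2s}L^{\frac\theta r-\frac1s}K^{\frac1r-\frac3m}L^{\frac1r-\frac1m}L^{\beta(\frac1r-\frac4{\tilde q})}=N^{1-\frac2s}K^{e_3}L^{e_4}.\]
Both expressions are homogeneous of degree $\frac1s-\frac1{r'}$ in $(N,K,L)$. $\hfill\Box$

\section{The nonlinear estimate}

\begin{satz}\label{t2}
Let $\alpha_*<\alpha<4$. Then $\NN_J$ maps $X$ into $X$, and the estimates (\ref{n1}) and (\ref{n2}) hold with $\beta$ and $S(J)$ as in section 3.
\end{satz}

Proof: \emph{Step 1: The meaning of $\NN_J(u)$.} Let $u\in X$. In the KdV case, (\ref{lin}) and $q<4r$ show that $\sum_{K\ge1}u_K$ converges in $L^q_{xt}$. The remaining part of $u$ lies in $L^\infty_t(L^2_x\cap L^\infty_x)$. So $F(u)\in L^{q/p}_{xt}$ on bounded time intervals, and $1<q/p<2$ by (\ref{ex1}). Thus we are in the setting of Lemma \ref{l2}.

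In the NLS case let $v$ be a test wave on a fixed interval, let $M$ be large, and let $E\subset\{M\le|\xi|<2M\}$. We apply (\ref{lin}) and (\ref{bil1}) to the function $u_E$ and this annulus, and get
\[\iint|u_E|^p|v|\le\big\||u_E|^\theta v\big\|_{L^s}\|u_E\|_{L^q}^{p-\theta}\le cM^{\frac1s-\frac1{r'}}\|u\|_X^p.\]
The exponent of $M$ is negative, so the $p$-th roots can be summed over dyadic $M$. Since $v$ may be translated in space and time, $u$ is uniformly locally in $L^p(\R^2)$. Thus $\NN_J(u)$ is defined as a distribution by the identity $\langle\K G(t),v(t)\rangle=\int_0^t\!\int G\bar v$ for free waves $v$. The same summation shows that, on bounded time intervals,
\begin{equation}\label{conv}
F(u_{E_n})\to F(u)\quad\text{in }L^1(|v|\,dxdt)
\end{equation}
for every test wave $v$, if the bounded intervals $E_n$ increase to $\R$.

\vspace{0.2cm}

\emph{Step 2: Reduction to a single estimate.} Suppose that $u-\tilde u=\varepsilon z$ with $\varepsilon>0$, and that the vector $\bu=(u,\tilde u,z)$ satisfies $\|\bu\|_X\le A$ and $\|\bu\|_{S(J)}\le\sigma$. We shall prove
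\begin{equation}\label{main}
\|\NN_J(u)-\NN_J(\tilde u)\|_X\le c\varepsilon\sigma^\beta A^{p-\beta}.
\end{equation}
Then (\ref{n1}) is the case $\tilde u=0$, $\varepsilon=1$, and (\ref{n2}) follows with $\varepsilon=\|u-\tilde u\|_X/\sigma$. From now on $h=h_{\bu}$, and the numbers $a_E$ refer to $\bu$. We will use that $|F^{(j)}(y)|\le c|y|^{p-j}$ for the real derivatives of order $j\le2$.

\vspace{0.2cm}

\emph{Step 3: Summation over the tree.} For $I\in\mathcal I$ let
\[G_I=\big(F(u_{I^+})-F(u_{I^*})\big)-\big(F(\tilde u_{I^+})-F(\tilde u_{I^*})\big),\qquad w_I=\Lambda\K(\one_JG_I).\]
The derivatives of $F(y_1+y_2)-F(y_2)$ with respect to $y_1$ and $y_2$ are bounded by $c|y|^\alpha$ and $c|y_1||y|^{\alpha-1}$, respectively. Integrating along the segment from $\tilde u$ to $u$, we find
\[|G_I|\le c\varepsilon|\bu_{I^+}-\bu_{I^*}|\,(|\bu_{I^+}|+|\bu_{I^*}|)^\alpha.\]
The symbol of $\Lambda$ is bounded by $2N_I$ on $I$. So Lemma \ref{l2} and Corollary \ref{k1} give
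\[\|h_{w_I}\|_{L^s(I)}\le c\varepsilon\sigma^\beta|I|^{\frac1s}d_I,\qquad d_I:=|I|^{-\frac1{r'}}a_{I^+}^{p-\beta}.\]

Let $\mathcal M_af=(\mathcal M|f|^a)^{1/a}$, where $\mathcal M$ is the Hardy-Littlewood maximal operator. For $\xi\in I$ we have $a_{I^+}\le c\min(A,|I|^{1/r'}\mathcal M_\kappa h(\xi))$. Each $\xi$ lies in at most one $I$ of a given length, and $p-\beta>1$. Splitting the sum at the length where the two bounds meet, as in Hedberg's argument \cite{H72}, we obtain
\[\sum_{I\ni\xi}d_I\le cA^{\alpha-\beta}\mathcal M_\kappa h(\xi).\]
Hence, for $0\le\psi\in L^r$,
\[\sum_I\int_Ih_{w_I}\psi\le c\varepsilon\sigma^\beta\sum_Id_I\int_I\mathcal M_{s'}\psi\le c\varepsilon\sigma^\beta A^{\alpha-\beta}\int\mathcal M_\kappa h\;\mathcal M_{s'}\psi.\]
Since $\kappa<r'$ and $s'<r$, the maximal theorem yields
\begin{equation}\label{tree}
\Big\|\sum_{I\in\mathcal I}\one_Ih_{w_I}\Big\|_{L^{r'}}\le c\varepsilon\sigma^\beta A^{p-\beta}.
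\end{equation}

Now let $I_0\supset I_1\supset\dots$ be the successive dyadic intervals containing a point $\xi\in I_0\in\mathcal I$. Then $I_{n+1}^+=I_n^*$, so the sum of the $G_{I_n}$ telescopes. The remainder tends to zero, because by the Hausdorff-Young and H\"older inequalities
\[\sup_t\|F(u_{I_n^*}(t))\|_{L^1_x}\le c|I_n|^{\frac p{p'}-\frac p{r'}}A^p,\]
and likewise for $\tilde u$. Therefore
\begin{equation}\label{tele}
P_{I_0}\Lambda\K\big(\one_J(F(u_{I_0^+})-F(\tilde u_{I_0^+}))\big)=\sum_{I\subset I_0}P_Iw_I,
\end{equation}
where the series converges in $X$ by (\ref{tree}).

In the NLS case we take $I_0=[0,2^n)$ and $I_0=[-2^n,0)$, and let $n\to\infty$. In both cases $I_0^+$ increases to $\R$. So (\ref{conv}) gives $\NN_J(u)-\NN_J(\tilde u)=\sum_IP_Iw_I$, and (\ref{main}) follows from (\ref{tree}).

\vspace{0.2cm}

\emph{Step 4: The remaining terms in the KdV case.} By symmetry we only consider positive output frequencies. For those in $B_N$ we split $u=u^1+u^2+u^3$ according to the intervals $(0,\frac N2)$, $B_N^+$ and $[4N,\infty)$, and write
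\[\partial_xF(u)=\partial_xF(u^2)+\partial_x\Psi(u^1,u^2,u^3)+F'(u^1)\partial_xu^1,\]
where $\Psi(y)=F(y_1+y_2+y_3)-F(y_1)-F(y_2)$. The first term, for all $N$ together, is covered by (\ref{tele}) with $I_0=B_N$ and by (\ref{tree}).

The three partial derivatives of $\Psi$ are bounded by $c(|y_2|+|y_3|)|y|^{\alpha-1}$, $c(|y_1|+|y_3|)|y|^{\alpha-1}$ and $c|y|^\alpha$. Let $w_N$ be the contribution of the last two terms to $\NN_J(u)-\NN_J(\tilde u)$. Arguing as in Step 3, we get $\|h_{w_N}\|_{L^s(B_N)}\le c\varepsilon N\|\one_JH\|_{Z_{B_N}}$ with
\[H=|\bu^3|(|\bu^2|+|\bu^3|)^\alpha+(|\bu^2|+|\bu^3|)|\bu^1|^\alpha+|\bu^1||\bu^2|^\alpha+N^{-1}|\partial_x\bu^1||\bu^1|^\alpha.\]
We decompose the first factor of each summand into blocks $K=kN$, and the second into blocks $L=lN$. With $[l]=\min(l,l^{-1})$ we have, for every $\eta>0$,
\[\Big(\sum_L|\bu_L|\Big)^\alpha\le c_\eta\sum_L[l]^{-\eta}|\bu_L|^\alpha.\]
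For the four summands of $H$, Corollary \ref{k2} provides the following factors.
\begin{itemize}
\item[1.] Here $k\ge4$ and $l\ge\frac12$. Part a) gives $k^{e_1-2/s}l^{-e_2}$.
\item[2.] Here $k\ge\frac12$ and $l\le\frac14$. Part b) gives $k^{e_3}l^{e_4}$, unless $(k,l)=(\frac12,\frac14)$. For this single pair we use $|\bu_K||\bu_L|^\alpha\le|\bu_L|(|\bu_K|^\alpha+|\bu_L|^\alpha)$ and part a).
\item[3.] Here $k\le\frac14$ and $l\sim1$. Part a) gives $ck^{e_1}$.
\item[4.] Here $k,l\le\frac14$, and the derivative contributes an additional factor $k$. If $l\le\frac k4$, part b) gives $k^{1+e_3}l^{e_4}$. Otherwise part a) gives $k^{1+e_1}l^{-e_2}\le c(kl)^{(1+e_1-e_2)/2}$.
\end{itemize}
By (\ref{ex2}) all these factors are at most $c([k][l])^{2\eta}$, if $\eta$ is small. We estimate $a_L\le A$, sum over $L$ and apply H\"older's inequality on $B_N$. This gives
\[\|h_{w_N}\|_{L^{r'}(B_N)}\le c\varepsilon\sigma^\beta A^{\alpha-\beta}\sum_K[K/N]^{\eta}\,\|h\|_{L^{r'}(B_K)}.\]
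Taking the $\ell^{r'}$-norm in $N$ we arrive at (\ref{main}). $\hfill\Box$

\vspace{0.3cm}

All hypotheses of Theorem \ref{t1} are now verified, and we have proved

\begin{satz}\label{t3}
Let $\frac{1+\sqrt{17}}2<\alpha<4$ and $r=\frac\alpha2$. Then the Cauchy problems (\ref{kdv}) and (\ref{nls}) are locally well posed in $\Lr$, with existence, uniqueness and Lipschitz dependence as stated in Theorem \ref{t1}. If $\|u_0\|_{\Lr}$ is small, the solution is global, and there are $u_\pm\in\Lr$ with
\[\lim_{t\to\pm\infty}\|u(t)-U(t)u_\pm\|_{\Lr}=0.\]
\end{satz}

These solutions agree with the usual ones for regular data. Indeed, let $J$ be bounded and let $u\in L^\infty(J,H^2)$ solve the equation with $u_0\in\Lr$. Then $\Lambda F(u)$ is bounded in $L^1\cap L^2\subset\Lr$, and Minkowski's inequality shows that $Uu_0+\NN_J(u)\in X$.

\section{The counterexample}

Now let $2<\alpha\le\alpha_*$, so that $\gamma\ge0$ in (\ref{gamma}). We begin with the five phases. For a small parameter $\nu\ge0$ put $\omega_\nu(\eta)=\eta^2+\frac\nu3\eta^3$ and
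\begin{align*}
Q_j(\eta)&=-\frac1\eta-\frac1{\eta-1}+\frac{2\nu}{2+\nu(\eta+1)},&\iota_j&=1,&j&=1,2,3,\\
Q_j(\eta)&=-\frac2{\eta-1}+\frac\nu{2+\nu\eta}+\frac\nu{2+\nu(\eta+1)},&\iota_j&=-1,&j&=4,5.
\end{align*}
For $\nu=0$ and $(\tau,y)=(1,-1)$, the equations
\begin{equation}\label{crit}
y+\tau\omega_\nu'(\eta)+Q_j(\eta)=0
\end{equation}
have the five distinct solutions $\eta_1^0=\frac12$, $\eta_{2,3}^0=\frac{1\pm\sqrt5}2$ and $\eta_{4,5}^0=\frac{3\pm\sqrt{17}}4$. We choose open intervals $D_j\ni\eta_j^0$ whose closures are disjoint and lie in $(-2,2)\setminus\{0,1\}$, and functions $0\le\chi_j\in C_0^\infty(D_j)$ with $\chi_j(\eta_j^0)>0$. Let
\[\Phi_j(\tau,y,\eta)=y\eta+\tau\omega_\nu(\eta)+\int_{\eta_j^0}^\eta Q_j,\qquad\eta\in\overline{D_j}.\]
If $\nu_0\in(0,\frac14]$ is small, then $\partial_\eta^2\Phi_j\sim1+\tau$, uniformly for $\tau\ge0$ and $0\le\nu\le\nu_0$. So (\ref{crit}) has at most one solution $\eta_j=\eta_j(\tau,y)$ in $D_j$.

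Let $\Omega_\nu$ be the set of all $(\tau,y)$ with $\tau>0$ for which all five $\eta_j$ exist. After decreasing $\nu_0$, the implicit function theorem provides a fixed neighbourhood of $(1,-1)$ which lies in every $\Omega_\nu$ and on which all $\chi_j(\eta_j)$ are bounded below.

\begin{lemma}\label{l4}
The function $\sum_{j=1}^5\iota_j\Phi_j(\tau,y,\eta_j(\tau,y))$ is constant on $\Omega_\nu$.
\end{lemma}

Proof: The root $\eta_j$ exists if and only if the left hand side of (\ref{crit}) is negative at the left endpoint of $D_j$ and positive at the right one. These conditions are affine in $(\tau,y)$, so $\Omega_\nu$ is open and convex. It remains to see that the gradient vanishes, that is,
\begin{equation}\label{abel}
\sum_j\iota_j\omega_\nu(\eta_j)=\sum_j\iota_j\eta_j=0.
\end{equation}

Let first $\nu>0$, and put $b=1+\nu$. By (\ref{crit}), the five distinct numbers $\xi_j=\iota_j(1+\nu\eta_j)$ all solve the same equation
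\[y+\frac\tau\nu(\xi^2-1)-\nu\Big(\frac1{\xi-1}+\frac1{\xi-b}-\frac2{\xi+b}\Big)=0.\]
The last bracket is $O(\xi^{-2})$ at infinity. Clearing denominators, we see that the $\xi_j$ are the roots of a polynomial
\[\Big(\xi^2-1+\frac{\nu y}\tau\Big)(\xi^2-b^2)(\xi-1)+\ell(\xi),\qquad\deg\ell\le1.\]
By Newton's identities the first three power sums of the roots do not depend on $\ell$. For $\ell=0$ the roots are $1$ and two pairs of opposite numbers. Hence $\sum\xi_j=\sum\xi_j^3=1$. Since $\sum\iota_j=1$ and $(1+\nu\eta)^3=1+3\nu\eta+3\nu^2\omega_\nu(\eta)$, this is (\ref{abel}).

Each point of $\Omega_0$ lies in $\Omega_\nu$ for small $\nu$, so the case $\nu=0$ follows by continuity. $\hfill\Box$

\vspace{0.3cm}

For $n\ge1$ let
\[W_j(\tau,y)=\Big(\frac n{2\pi}\Big)^{\frac12}\int e^{in\Phi_j(\tau,y,\eta)}\chi_j(\eta)\,d\eta.\]
Van der Corput's lemma gives $|W_j|\le c(1+\tau)^{-1/2}$ for $\tau\ge0$. For $0<\lambda\le\nu_0$ and large $R$ we take $n=\lambda R$ and define
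\begin{align*}
&\text{KdV:}&\nu&=\lambda,&(\tau,y)&=\Big(\frac{3\lambda t}R,\frac{x+3t}R\Big),&f_j&=e^{i(x+t)}W_j,&\zeta&=e^{i(x+t)}e^{-y^2},\\
&\text{NLS:}&\nu&=0,&(\tau,y)&=\Big(\frac{\lambda t}R,\frac xR\Big),&f_j&=W_j,&\zeta&=e^{-y^2}.
\end{align*}
The $f_j(t,x)$ are exact free waves, with frequencies in $1+\lambda D_j$ and $\lambda D_j$, respectively, and $|\widehat{f_j}|\le c(R/\lambda)^{1/2}$. For $g\in\C^5$ let
\[Y_{\lambda,g}=\lambda^{\frac1p}\re\sum_jg_jf_j\quad\text{(KdV)},\qquad Y_{\lambda,g}=\lambda^{\frac1p}\sum_jg_jf_j\quad\text{(NLS)}.\]
The resonant part of the nonlinearity is measured by
\[\mathcal R(Y):=R^{-2}\int_0^{TR}\!\!\int F(Y)\bar\zeta\,dxdt.\]

\begin{lemma}\label{l5}
There is $c_0>0$ with the following property. If $0<\lambda\le\nu_0$ and $T\ge2/\lambda$, then for every sufficiently large $R$ there is a unit vector $g$ with $|\mathcal R(Y_{\lambda,g})|\ge c_0$.
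\end{lemma}

Proof: Let the real and imaginary parts of the $g_j$ be independent standard Gaussians, and put $\Pi=\bar g_1\bar g_2\bar g_3g_4g_5$. For $0\ne z\in\C^5$ the variable $\re\sum g_jz_j$ has the law of $|z|G$, with $G$ a real standard Gaussian. For smooth $H$ with polynomially bounded derivatives, integration by parts gives
\begin{align*}
\E\Big[\Pi\,H\Big(\re\sum g_jz_j\Big)\Big]&=z_1z_2z_3\bar z_4\bar z_5\,\E H^{(5)}(|z|G)\\
&=z_1z_2z_3\bar z_4\bar z_5|z|^{-5}\,\E\big[H(|z|G)(G^5-10G^3+15G)\big].
\end{align*}
By approximation the outer terms are equal for $H=F$, too. Using $\E|G|^{a+2}=(a+1)\E|G|^a$ we obtain
\begin{equation}\label{herm}
\E\Big[\Pi\,F\Big(\re\sum g_jz_j\Big)\Big]=C_p\,z_1z_2z_3\bar z_4\bar z_5|z|^{p-5},
\end{equation}
where $C_p=\pm(p-1)(p-3)\E|G|^{p+1}\ne0$. The right hand side extends continuously to $z=0$.

The same formula holds without $\re$, with another nonzero constant. To see this, replace $z$ by $e^{i\vartheta}z$ in (\ref{herm}) and use
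\[\int_0^{2\pi}F(\re(e^{i\vartheta}w))e^{-i\vartheta}d\vartheta=F(w)\int_0^{2\pi}|\cos\vartheta|^{p+1}d\vartheta.\]
Consequently $\E[\Pi\,\mathcal R(Y_{\lambda,g})]$ equals a nonzero constant, independent of $\lambda$, $T$ and $R$, times
\begin{equation}\label{int}
\int_0^{\tau_1}\!\!\int W_1W_2W_3\overline{W_4}\,\overline{W_5}\,|W|^{p-5}e^{-y^2}dyd\tau.
\end{equation}
Here $\tau_1=3\lambda T$ or $\tau_1=\lambda T$, so that $\tau_1\ge2$.

Let $R\to\infty$ with $(\tau,y)$ fixed. If $\eta_j$ does not exist, then $W_j\to0$. Otherwise stationary phase gives
\[W_j=e^{i\pi/4}e^{in\Phi_j(\tau,y,\eta_j)}A_j+o(1),\qquad A_j=\chi_j(\eta_j)\big(\partial_\eta^2\Phi_j(\tau,y,\eta_j)\big)^{-\frac12}\ge0.\]
By Lemma \ref{l4} the product of the oscillating factors in (\ref{int}) is constant on $\Omega_\nu$. So, by dominated convergence, the modulus of (\ref{int}) tends to
\[\iint_{\Omega_\nu\cap\{\tau<\tau_1\}}A_1\cdots A_5\,|A|^{p-5}e^{-y^2}dyd\tau.\]
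The fixed neighbourhood of $(1,-1)$ gives a positive lower bound independent of $\lambda$ and $T$. Finally, by homogeneity,
\[|\E[\Pi\,\mathcal R(Y_{\lambda,g})]|\le\E|g|^{5+p}\max_{|g|=1}|\mathcal R(Y_{\lambda,g})|,\]
and the claim follows. $\hfill\Box$

\vspace{0.3cm}

One such wave is enough if $\alpha<\alpha_*$. At the endpoint we let many scales feed the same plane wave.

\begin{kor}\label{k3}
Let $M=1$, or let $\alpha=\alpha_*$ and $M\in\mathbb N$. There are $T,C>0$, depending on $M$, such that for all large $R$ there is a free wave $Y$ with Schwartz data, real in the KdV case, which satisfies
\[|\mathcal R(Y)|\ge\frac{c_0M}4,\qquad\|Y(0)\|_{\Lr}\le cM^{\frac1{r'}}R^{\frac12},\]
\[\|Y(0)\|_{H^2}\le CR^{\frac12},\qquad\sup_{t\ge0}\|Y(t)\|_{W^{1,\infty}}\le C.\]
The constant $c$ does not depend on $M$.
\end{kor}

Proof: Let $\lambda_k=\nu_0\rho^{k-1}$ for $1\le k\le M$, where $\rho=\rho(M)>0$ is small, and let $T=2/\lambda_M$. Let $Y_k$ be the wave given by Lemma \ref{l5} for $\lambda=\lambda_k$, and put $Y=\sum_k\pm Y_k$. Since $F$ is odd, we can choose the signs such that $|\sum_k\mathcal R(\pm Y_k)|\ge c_0M/2$, by aligning either the real or the imaginary parts.

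We have $|Y_k(t,x)|\le c\,\psi_{\lambda_k}(t/R)$ with $\psi_\lambda(t)=\lambda^{1/p}(1+\lambda t)^{-1/2}$. Therefore
\[\Big|\mathcal R(Y)-\sum_k\mathcal R(\pm Y_k)\Big|\le c_M\sum_{i\ne k}\int_0^\infty\psi_{\lambda_i}\psi_{\lambda_k}^{p-1}dt.\]
The $\psi_\lambda$ are the $L^p$-normalized dilates of $\psi_1\in L^p(0,\infty)$. They tend weakly to zero as $\lambda\to0$ or $\lambda\to\infty$. Each integral depends only on $\lambda_i/\lambda_k$, and so it tends to zero with $\rho$. This proves the first bound.

For small $\rho$ the Fourier supports of the $Y_k$ are disjoint. Moreover
\[\|Y_k(0)\|_{\Lr}\le cR^{\frac12}\lambda_k^{\frac1p+\frac1{r'}-\frac12}=cR^{\frac12}\lambda_k^{-\gamma/p}.\]
This gives the second bound, since $\gamma=0$ or $M=1$. The third follows from the size and the support of the $\widehat{f_j}$. The fourth follows from van der Corput's lemma, because $\partial_x$ only multiplies $\chi_j$ by $i(1+\lambda\eta)$ or $i\lambda\eta$. $\hfill\Box$

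\vspace{0.3cm}

It remains to pass from the first iterate to the true solution.

\begin{satz}\label{t4}
Let $2<\alpha\le\frac{1+\sqrt{17}}2$ and $r=\frac\alpha2$, and consider (\ref{kdv}) or (\ref{nls}) with either sign. For every $\varepsilon>0$ there are a Schwartz function $u_0$ and a time $t_0\in(0,\varepsilon)$ such that the problem has a unique solution $u\in L^\infty([0,t_0],H^2)$, and
\[\|u_0\|_{\Lr}<\varepsilon,\qquad\|u(t_0)\|_{\Lr}>\varepsilon^{-1}.\]
\end{satz}

Proof: Uniqueness in this class follows from the $L^2$ energy estimate for the difference of two solutions. The scaling preserves the norm of $\Lr$, so we may ignore the condition $t_0<\varepsilon$.

Fix $M$ as in Corollary \ref{k3} and $\delta_0>0$, and put
\[\delta=\delta_0R^{-\gamma/p},\qquad u_L=\delta R^{-\frac12}Y,\qquad u_0=u_L(0),\qquad\mu=\delta^\alpha R^{1-\frac\alpha2}.\]
From (\ref{gamma}) and $\alpha<3$ we get
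\begin{equation}\label{mu}
\mu R^{\frac14}=\delta_0^\alpha R^{\frac{\alpha-3}{4p}}\longrightarrow0\qquad(R\to\infty).
\end{equation}
Constants $C$ may depend on $M$ and $\delta_0$, but not on $R$. We claim that for large $R$ the solution exists on $[0,TR]$ and satisfies there
\begin{equation}\label{boot}
\|u\|_{L^\infty_tH^2}\le C\delta,\qquad\int\|u\|_{W^{1,\infty}}^\alpha dt\le C\mu,\qquad\|u-u_L\|_{L^\infty_tL^2}\le C\mu\delta.
\end{equation}

To prove this, we first replace $F(u)$ by $P_{[-N,N]}F(u)$ with $N$ large. The resulting equation is an ordinary differential equation in $P_{[-N,N]}L^2$. It conserves the $L^2$-norm, so its solution is global. Consider a time interval $[0,t]\subset[0,TR]$ on which
\begin{equation}\label{hyp}
\|u-u_L\|_{L^4_tW^{1,\infty}}\le\delta R^{-\frac14}.
\end{equation}
Then $\|u\|_{L^4_tW^{1,\infty}}\le C\delta R^{-1/4}$, and H\"older's inequality gives the second bound in (\ref{boot}). Since $F\in C^3$, we have
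\[\|F(u)\|_{H^2}\le c\|u\|_{W^{1,\infty}}^\alpha\|u\|_{H^2},\qquad\frac d{dt}\|u\|_{H^2}^2\le c\|u\|_{W^{1,\infty}}^\alpha\|u\|_{H^2}^2.\]
In the KdV case the term $\int F'(u)u_{xx}u_{xxx}$ has been integrated by parts. Gronwall's lemma gives the first bound in (\ref{boot}), and hence $\|F(u)\|_{L^1_tH^2}\le C\mu\delta$.

Next we use the Strichartz estimates (see \cite[Theorem 2.1]{KPV91})
\[\|e^{-it\partial^2}f\|_{L^4_tL^\infty_x}+\big\||D|^{\frac14}e^{-t\partial^3}f\big\|_{L^4_tL^\infty_x}\le c\|f\|_{L^2}.\]
Together with Minkowski's inequality they yield
\[\|u-u_L\|_{L^4_tW^{1,\infty}}+\|u-u_L\|_{L^\infty_tL^2}\le c\|F(u)\|_{L^1_tH^2}\le C\mu\delta.\]
By (\ref{mu}) this improves on (\ref{hyp}) for large $R$. So (\ref{hyp}) and (\ref{boot}) hold on all of $[0,TR]$, uniformly in $N$. The time derivatives are bounded in $L^\infty_tH^{-1}$. Hence, as $N\to\infty$, a subsequence converges weakly-$*$ in $L^\infty_tH^2$ and locally uniformly to a solution of the original equation. This solution inherits (\ref{boot}), and the claim is proved.

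Now we test against the free wave $v=U\zeta(0)$, for which $\|\widehat v(t)\|_{L^r}=cR^{1/r'}$. Duhamel's formula gives
\[\langle(u-u_L)(TR),v(TR)\rangle=\int_0^{TR}\!\!\int F(u)\overline{\Lambda^*v}\,dxdt.\]
The function $\widehat\zeta(0)$ is a Gaussian of width $R^{-1}$, centered at $1$ in the KdV case and at $0$ in the NLS case. Furthermore $\zeta$ arises from $v$ by replacing $\omega$ with its tangent at this center. By Plancherel's theorem we therefore have, for $0\le t\le TR$,
\[\|\zeta(t)\|_{L^2}=cR^{\frac12},\qquad\|\Lambda^*v(t)\pm i\zeta(t)\|_{L^2}\le CR^{-\frac12},\]
with the upper sign in the KdV case. From (\ref{boot}) and the bounds on $Y$ we get
\[\|F(u)\|_{L^1_tL^2}\le C\mu\delta,\qquad\|F(u)-F(u_L)\|_{L^1_tL^2}\le C\mu^2\delta.\]
Since $\mu\delta R^{1/2}=\delta^pR^{2-p/2}$, it follows that
\[|\langle(u-u_L)(TR),v(TR)\rangle|\ge\delta^pR^{2-\frac p2}\big(|\mathcal R(Y)|-C\mu-CR^{-1}\big).\]
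We divide by $\|\widehat v\|_{L^r}$ and use (\ref{gamma}) and Corollary \ref{k3}. For all large $R$ we obtain
\[\|u(TR)\|_{\Lr}\ge c_1M\delta_0^p-\|u_0\|_{\Lr},\qquad\|u_0\|_{\Lr}\le c_2M^{\frac1{r'}}\delta_0R^{-\gamma/p},\]
where $c_1,c_2>0$ do not depend on $M$, $\delta_0$ or $R$.

If $\alpha<\alpha_*$, then $\gamma>0$. We take $M=1$, choose $\delta_0$ large, and then $R$ large. If $\alpha=\alpha_*$, then $\gamma=0$ and $p/r'=2/\alpha<1$. We take $\delta_0=\frac{\varepsilon}{2c_2}M^{-1/r'}$. Then $\|u_0\|_{\Lr}\le\frac\varepsilon2$, whereas $M\delta_0^p=(\frac\varepsilon{2c_2})^pM^{1-2/\alpha}$ becomes arbitrarily large with $M$. $\hfill\Box$

\vspace{0.3cm}

Thus for $2<\alpha\le\alpha_*$ the solution map for smooth data has no extension to $\Lr$ which is continuous at the origin with values in $C([0,T],\Lr)$, however small $T>0$ is. So the lower bound on $\alpha$ in Theorem \ref{t3} is optimal, including the strict inequality.

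\end{document}
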